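\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\title{A short proof that the Burau representation\\ is not faithful for $n=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After work of Moody and of Long and Paton, Bigelow proved that the Burau
representation of the braid group $B_n$ has a kernel for every $n\geq5$.
His proof rests on a topological criterion and on a computer-found pair of
arcs whose fifty crossings cancel. We give a short algebraic proof that
needs no arcs or pictures. Once the example is arranged as a product of a
few twists, the cancellation comes from a single product of quantum
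integers, $[2][3][5]$, arising in two ways. The resulting braid is shown to
be non-trivial by deleting a strand and following one integer vector.
\end{abstract}

\section{Introduction}

We first put the Burau representation into coordinates. The standard facts
about braids used here can be found in \cite{birman}.

Let $D_n$ be a disc with $n$ punctures and a basepoint on its boundary. The
braid group $B_n$ acts on the left on the free group
$\pi_1(D_n)=\langle\gamma_1,\dots,\gamma_n\rangle$ by Artin's rule: the
generator $\sigma_i$ sends $\gamma_i$ to $\gamma_i\gamma_{i+1}\gamma_i^{-1}$,
sends $\gamma_{i+1}$ to $\gamma_i$, and fixes the other $\gamma_l$. The
\emph{full twist} $(\sigma_i\cdots\sigma_{j-1})^{j-i+1}$ on strands
$i,\dots,j$ sends $\gamma_l$ to $W\gamma_lW^{-1}$ for $i\leq l\leq j$, where
$W=\gamma_i\cdots\gamma_j$, and fixes the other $\gamma_l$.

Let $\tilde D_n$ be the infinite cyclic cover in which every $\gamma_i$ gives
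the same deck transformation $t$, and put $\Lambda=\Z[t,t^{-1}]$. The lifts of
$\gamma_1,\dots,\gamma_n$ from one point form a basis for the first homology
of $\tilde D_n$ relative to the fibre over the basepoint. We use this basis
to identify that module with $\Lambda^n$. The lifts all have the same
boundary, so
\[
H_1(\tilde D_n)=V=\{x\in\Lambda^n : x_1+\dots+x_n=0\}.
\]
A basis of $V$ is $e_1,\dots,e_{n-1}$, where $e_i$ has $1$ in position $i$,
has $-1$ in position $i+1$, and is zero elsewhere.

\begin{defn}
The \emph{(reduced) Burau representation} is the action of $B_n$ on $V$.
The action on $\Lambda^n$ is the \emph{unreduced} representation.
\end{defn}

Other orientation conventions invert $t$ or invert every $\sigma_i$, and this
has no effect on faithfulness. Our goal is the following theorem of
Bigelow \cite{bigelow}.

\begin{thm}\label{main}
The Burau representation, reduced or unreduced, is not faithful for $n=5$,
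nor for any larger $n$.
\end{thm}

The proof uses two formulas. Put
\[
q=-t,\qquad [k]=\frac{q^k-1}{q-1}\quad(k\in\Z),\qquad
\varphi_i(x)=qx_i+x_{i+1}.
\]
Thus $[2]=1-t$ and $[-k]=-q^{-k}[k]$. Lifting Artin's rule shows that
$\sigma_i$ replaces $(x_i,x_{i+1})$ by $((1-t)x_i+x_{i+1},\,tx_i)$. In other
words, $\sigma_ix=x+\varphi_i(x)e_i$. Since $\varphi_i(e_i)=q-1$, it follows
that
\begin{equation}\label{power}
\sigma_i^k\,x=x+[k]\,\varphi_i(x)\,e_i\qquad(k\in\Z).
\end{equation}
Next, let $m=j-i+1$. The loop $W\gamma_lW^{-1}$ lifts to
$t^m\tilde\gamma_l+(1-t)\tilde W$, where
$\tilde W=\tilde\gamma_i+t\tilde\gamma_{i+1}+\dots+t^{m-1}\tilde\gamma_j$. So
the full twist on strands $i,\dots,j$ acts by
\begin{equation}\label{twist}
x_l\longmapsto t^m x_l+[2]\,t^{\,l-i}(x_i+\dots+x_j)\qquad(i\leq l\leq j),
\end{equation}
and leaves the other coordinates alone.

The plan is to find a conjugate of $\sigma_1$ that commutes with a full twist
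in the representation but not in the group. For the first of these
properties, it is enough that one coordinate of one vector vanish.

\begin{thm}\label{criterion}
Let $n\geq3$ and let $T\in B_n$ be the full twist on strands $2,\dots,n$.
If $w\in B_n$ and the first coordinate of $we_1$ is zero, then the actions of
$T$ and $w\sigma_1w^{-1}$ on $\Lambda^n$ commute.
\end{thm}

This way of producing kernel elements goes back to Moody \cite{moody} and to
Long and Paton \cite{lp}, who reached $n\geq9$ and $n\geq6$ respectively.
Theorem~\ref{criterion} is an algebraic form of one part of
\cite[Theorem~1.4]{bigelow}, and Bapat and Queffelec \cite{bq} use similar
algebraic criteria. We prove it in Section~\ref{sec-criterion} by means of
Squier's invariant form \cite{squier}. The substitution $q=-t$ is familiar
from the theory of $q$--rationals \cite{mov}. As for the remaining values of
$n$, the representation is faithful for $n=3$ \cite{mp}, and the recent
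preprint \cite{bbb} gives a proof of faithfulness for $n=4$.

In Section~\ref{sec-main} we give a suitable $w\in B_5$. It was found by
analysing Bigelow's example and regrouping its letters into powers and full
twists, so we do not claim an independent or shorter kernel element. The
contribution here is the factored form, which makes the cancellation visible,
together with a direct test for non-triviality. These replace the
fifty-term sum and the arguments about minimal position of curves in
\cite{bigelow}. No result of that paper is used.

Throughout, a product of braids acts on a vector starting with its rightmost
factor.

\section{Proof of Theorem \ref{criterion}}\label{sec-criterion}

Let a bar denote the involution $q\mapsto q^{-1}$ of $\Lambda$. Define a form
on $V$, conjugate-linear in the first variable and linear in the second, by
$\langle e_i,y\rangle=\varphi_i(y)$.

\begin{lem}[Squier]\label{form}
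The group $B_n$ preserves this form.
\end{lem}

\begin{proof}
The non-zero values on basis vectors are
\[
\langle e_i,e_i\rangle=q-1,\qquad \langle e_i,e_{i+1}\rangle=1,\qquad
\langle e_{i+1},e_i\rangle=-q.
\]
Hence $\langle x,e_i\rangle=-q\,\overline{\varphi_i(x)}$ for all $x\in V$.
With $a=\varphi_i(x)$ and $b=\varphi_i(y)$, we get
\[
\langle x+ae_i,\;y+be_i\rangle-\langle x,y\rangle
=\bar ab-q\,\bar ab+(q-1)\,\bar ab=0.\qedhere
\]
\end{proof}

It follows that for every braid $\beta$ and every $x\in V$,
\[
\beta\sigma_1\beta^{-1}x=x+\langle\beta e_1,x\rangle\,\beta e_1 .
\]
The right side does not change when $\beta e_1$ is multiplied by a power
of $t$.

Now suppose that $r=we_1$ has $r_1=0$. Since $r\in V$, we also have
$r_2+\dots+r_n=0$, so $Tr=t^{n-1}r$ by \eqref{twist}. Taking $\beta=w$ and
$\beta=Tw$, we see that $w\sigma_1w^{-1}$ and $T(w\sigma_1w^{-1})T^{-1}$ agree
on $V$. They also agree on $(1,t,\dots,t^{n-1})$, which is fixed by every
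$\sigma_i$. This vector and $V$ span $\Q(t)^n$, so the two braids agree on
$\Lambda^n$. \qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

In $B_5$, let $S=(\sigma_3\sigma_4)^3$ and $T=(\sigma_2\sigma_3\sigma_4)^4$ be
the full twists on the last three and the last four strands. Put
\[
g=\sigma_3^{-7}S^2,\qquad
w=\sigma_1\sigma_2^{-1}\cdot\sigma_1^{5}\,g\cdot\sigma_2^{-5}\,T .
\]

\begin{lem}\label{vanish}
The first coordinate of $we_1$ is zero.
\end{lem}

\begin{proof}
Let $z=(0,0,1,t,t^2)$, a vector fixed by $\sigma_3$ and $\sigma_4$. By
\eqref{twist},
\[
Te_1=(1,\,-q^4-[2],\,0,0,0)+q[2]\,z .
\]
Here $\varphi_2(Te_1)=-q^5$, so by \eqref{power} the effect of $\sigma_2^{-5}$
is to add $-q^5[-5]\,e_2=[5]\,e_2$. This gives
\[
v=\sigma_2^{-5}Te_1=(1,\;q^2+q^3,\,-[5],\,0,0)+q[2]\,z,
\qquad\varphi_1(v)=q[3].
\]

Next we apply $g$ to $\varepsilon=(0,0,1,0,0)$. By \eqref{twist} we have
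$S\varepsilon=-q^3\varepsilon+[2]z$, and so
$S^2\varepsilon=q^6\varepsilon+[2](1-q^3)z$. By \eqref{power}, the third
coordinate of $\sigma_3^{-7}\varepsilon$ is $1+q[-7]=-q^{-6}[6]$. The third
coordinate of $g\varepsilon$ is therefore
\[
-[6]+[2](1-q^3)=-(q^2+2q^3+2q^4+q^5)=-q^2[2][3].
\]

Put $y=\sigma_1^5gv$. The factor $\sigma_1^5$ involves only the first two
coordinates, and $g$ involves only the last three. Hence
\[
y_1=1+q\,[3][5],\qquad y_3=q[2]+q^2[2][3][5]=q[2]\,y_1 .
\]
Finally, the second coordinate of $\sigma_2^{-1}y$ is $-q^{-1}y_3$. So the
first coordinate of $we_1=\sigma_1\sigma_2^{-1}y$ is $[2]y_1-q^{-1}y_3=0$.
\end{proof}

\begin{lem}\label{nontrivial}
The braids $T$ and $w\sigma_1w^{-1}$ do not commute in $B_5$.
\end{lem}

\begin{proof}
The braids whose permutation fixes $5$ form a subgroup containing
$\sigma_1,\sigma_2,\sigma_3,S$ and $T$. Deleting the fifth strand is a
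homomorphism from this subgroup to $B_4$. It sends $\sigma_i$ to $\sigma_i$
for $i\leq3$, sends $S$ to $\sigma_3^2$, and sends $T$ to the full twist $T'$
on strands $2,3,4$. So it sends $w$ to
\[
w'=\sigma_1\sigma_2^{-1}\sigma_1^5\sigma_3^{-3}\sigma_2^{-5}\,T'.
\]
It suffices to show that $T'$ does not commute with $A=w'\sigma_1w'^{-1}$.

Let $B_4$ act on $\Q^4$ by setting $t=-1$. By \eqref{power} and
\eqref{twist}, the braid $\sigma_i^k$ adds $k(x_i+x_{i+1})e_i$ to $x$, and
$T'$ replaces $x_l$ by $-x_l+2(-1)^l(x_2+x_3+x_4)$ for $l=2,3,4$. Thus
\begin{align*}
e_1&\xrightarrow{\;T'\;}(1,-1,2,-2)
\xrightarrow{\;\sigma_2^{-5}\;}(1,-6,7,-2)
\xrightarrow{\;\sigma_3^{-3}\;}(1,-6,-8,13)\\
&\xrightarrow{\;\sigma_1^{5}\;}(-24,19,-8,13)
\xrightarrow{\;\sigma_2^{-1}\;}(-24,8,3,13)
\xrightarrow{\;\sigma_1\;}(-40,24,3,13)=w'e_1 .
\end{align*}
The image of $A-1$ is the line spanned by $w'e_1$, so any matrix commuting
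with $A$ preserves this line. But $T'w'e_1=(-40,56,-83,67)$ does not lie
on it.
\end{proof}

By Theorem~\ref{criterion} and Lemma~\ref{vanish}, the commutator
\[
T^{-1}\,(w\sigma_1^{-1}w^{-1})\,T\,(w\sigma_1w^{-1})
\]
acts trivially on $\Lambda^5$, and in particular on $V$. By
Lemma~\ref{nontrivial} it is a non-trivial braid. For $n>5$, the group $B_5$
embeds in $B_n$ and acts only on the first five coordinates of $\Lambda^n$,
so the same braid lies in the kernel. This proves Theorem~\ref{main}. \qed

\begin{rem}
The cancellation in Lemma~\ref{vanish} can be summarised as follows. The twist
$T$ gives $\varphi_1(Te_1)=-(1+q^4)$. The power $\sigma_2^{-5}$ adds $[5]$ to
this, leaving $[5]-(1+q^4)=q[3]$, and it subtracts $[5]$ from the third
coordinate. Then $\sigma_1^5$ multiplies the $[3]$ by $[5]$, while $g$
multiplies the $[5]$ by a unit times $[2][3]$. The last two letters,
$\sigma_1\sigma_2^{-1}$, supply the missing factor $[2]$ and subtract one
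product from the other.
\end{rem}

\end{document}
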